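\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem{Exa}[The]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\oM}{\overline{M}}

\begin{document}
\title[Eikonal equations on class A spacetimes]{Global viscosity solutions for eikonal equations on class A spacetimes of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Abelian cover of a closed vicious spacetime of any dimension, we determine the cohomology classes and the homological directions for which the eikonal equation
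$$g(\nabla u,\nabla u)=-1$$
has an equivariant viscosity solution. Solutions exist precisely on class A spacetimes. Every direction in the interior of the stable time cone carries one, and an extreme ray carries one exactly when it contains the class of a closed timelike curve. Every equivariant solution satisfies an exponential gradient estimate, whose order is optimal. As an application, we show that on every class A spacetime the maximal measures with interior rotation vector are timelike, which answers a question of Suhr, and that the time separation is Lipschitz on truncated strict subcones.
\end{abstract}
\maketitle

\section{Introduction and a survey of earlier work}

L. Jin and X. Cui \cite{JC} solved the eikonal equation
\begin{equation*}
g(\nabla u,\nabla u)=-1 \tag{$*$}
\end{equation*}
in the viscosity sense on the Abelian cover of a class A Lorentzian 2-torus, for every direction in the interior of the stable time cone. Their construction uses the ordering of maximizers in the plane. It also uses a Lipschitz estimate of S. Suhr for the time separation, which in higher dimensions has been available only under an additional hypothesis. In this article we treat all class A spacetimes, and all directions of the closed cone.

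We begin with the notation. Let $(M,g)$ be a closed connected smooth spacetime of dimension at least two, and let $\pi:\oM\to M$ be its Abelian cover. Deck transformations are written $x\mapsto x+k$ with $k\in H_1(M,\Z)$, and lifted objects keep their names. Fix a smooth future-directed vector field $X$ with $g(X,X)=-1$, and the Riemannian metric
$$g_R=g+2g(X,\cdot)\otimes g(X,\cdot).$$
Another auxiliary metric would change only the constants. We write $|\cdot|$, $L^{g_R}$ and $d_R$ for its norm, length and distance, and $\|\cdot\|$ for its stable norm on $H_1(M,\R)$ and for the dual norm. For causal $v$ put $|v|_g=\sqrt{-g(v,v)}$. If $v$ is future-directed, then
\begin{equation}\label{norms}
|v|_g\le -g(X,v)\le |v|\le-\sqrt2\,g(X,v).
\end{equation}
Causal curves are locally Lipschitz and future-directed, $L^g$ is their length, and $d$ is the time separation of $\oM$. A \emph{loop} is a closed causal curve in $M$.

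Fix smooth closed forms $\omega_c$ representing the classes $c\in H^1(M,\R)$ and depending linearly on $c$. Let $f_c$ be a primitive of $\omega_c$ on $\oM$. The difference $y-x\in H_1(M,\R)$ is defined by $c(y-x)=f_c(y)-f_c(x)$. The letter $C$ denotes constants that depend only on $g$, $X$ and the map $c\mapsto\omega_c$.

\begin{defn}[\cite{Su1}]
$(M,g)$ is \emph{vicious} if every point lies on a timelike loop. It is of \emph{class A} if, in addition, $(\oM,g)$ is globally hyperbolic. The \emph{stable time cone} $\T\subseteq H_1(M,\R)$ of a vicious spacetime is the closed convex cone generated by the classes of loops. We put
$$\T^*=\{c: c|_\T\ge0\},\qquad \T^\epsilon=\{h\in\T:\operatorname{dist}(h,\partial\T)\ge\epsilon\|h\|\}.$$
\end{defn}

\begin{Pro}[{\cite[Section 4]{Su1}}]\label{cone}
Let $(M,g)$ be closed and vicious.
\begin{enumerate}
\item Any point of $M$ can be joined to any other by a timelike curve of $g_R$-length at most $C$.
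\item If $(M,g)$ is of class A, then $\T$ has nonempty interior and a compact convex base. Every class in $(\T^*)^\circ$ contains a smooth closed form that is positive on future-directed causal vectors.
\item If $(M,g)$ is of class A, then $L^{g_R}(\gamma)\le Cd_R(x,y)$ for every causal curve $\gamma$ from $x$ to $y$ in $\oM$.
\end{enumerate}
\end{Pro}

Causal geodesics parametrized by $g_R$-arc length define a flow on the compact set of future-directed causal $v\in TM$ with $|v|=1$. A finite invariant measure $\mu$ of this flow has a rotation vector $\rho(\mu)$, given by $c(\rho(\mu))=\int\omega_c\,d\mu$, and a length $\fL(\mu)=\int|v|_g\,d\mu$.

\begin{The}[{\cite[Sections 2.2, 2.3]{Su2}}]\label{sts}
On a class A spacetime there is a concave, positively homogeneous, upper semicontinuous function $\fl:\T\to[0,\infty)$, the \emph{stable time separation}, which is positive on $\T^\circ$ and satisfies
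$$|d(x,y)-\fl(y-x)|\le C(\epsilon)\qquad\text{whenever }y-x\in\T^\epsilon,\ \epsilon>0.$$
Moreover $\fl(h)=\sup\{\fL(\mu):\rho(\mu)=h\}$.
\end{The}

The supremum is attained by compactness, and the measures attaining it are called \emph{maximal}. For $c\in\T^*$ and $h\in\T$ we set
\begin{gather*}
\fl^*(c)=\inf\{c(k):\fl(k)=1\},\qquad \fS=\{c\in\T^*:\fl^*(c)=1\},\\
\partial\fl(h)=\{c\in H^1(M,\R): c\ge\fl\text{ on }\T,\ c(h)=\fl(h)\}.
\end{gather*}

The closest earlier results in higher dimensions are due to Suhr. For $c\in(\T^*)^\circ$ he constructed Lipschitz calibrations, which after normalization are equivariant subsolutions of $(*)$, and he proved that their calibrated lines stay away from the light cones \cite[Sections 2.4, 2.5]{Su2}. This does not reach a prescribed direction $h\in\T^\circ$, because $\partial\fl(h)$ might lie in $\partial\T^*$. He points out in \cite[Section 1]{Su3} that, for general class A spacetimes, no argument is known which confines a maximal measure with rotation vector in $\T^\circ$ to the timelike vectors. He obtains this conclusion, and the Lipschitz continuity of $d$, for the subclass A$_1$, whose members carry a continuous family of timelike loops through all points. Class A 2-tori belong to that subclass.

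After \cite{JC}, class A 2-tori with poles were studied in \cite{PJC,JPC}. S. Zhu, H. Wu and X. Cui \cite{ZWC} studied $(*)$ on globally hyperbolic spacetimes, without equivariance. They obtained semiconcavity and weak KAM properties for solutions assumed to be locally Lipschitz and of consistent time orientation. In our setting both assumptions become conclusions.

The main results are stated in Section 2. Section 3 contains the main new tool, a logarithmic lengthening lemma, and the resulting bound on geodesics. Section 4 relates viscosity solutions to calibrated rays, Section 5 constructs solutions, and Section 6 deals with the faces of $\T$. The main results are proved in Section 7, which also contains two examples showing their sharpness. Section 8 gives the application, and an appendix lists the standard tools.

\section{Statement of the main results}

We use the notion of solution of \cite{JC}. It does not refer to the time orientation.

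\begin{defn}
A continuous function $u:\oM\to\R$ is a \emph{viscosity subsolution} of $(*)$ if $g(\nabla\phi,\nabla\phi)\le-1$ at every point where a $C^1$ function $\phi$ locally touches $u$ from above. It is a \emph{supersolution} if $g(\nabla\phi,\nabla\phi)\ge-1$ wherever $\phi$ locally touches $u$ from below, and a \emph{solution} if it is both. A function $u$ is \emph{$c$-equivariant} if $u(x+k)=u(x)+c(k)$ for all $x$ and $k$.
\end{defn}

The next definition follows A. Fathi's weak KAM theory \cite{Fa}.

\begin{defn}
A function $u:\oM\to\R$ is \emph{dominated} if $u(\gamma(b))-u(\gamma(a))\ge L^g(\gamma)$ for every causal curve $\gamma:[a,b]\to\oM$. A causal curve is \emph{calibrated} if equality holds on all its compact subarcs. A \emph{calibrated ray} is a calibrated timelike geodesic $\gamma:[0,\infty)\to\oM$ with $|\dot\gamma|_g=1$. In particular it is future complete.
\end{defn}

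\begin{The}\label{main1}
Let $(M,g)$ be a closed vicious spacetime and $c\in H^1(M,\R)$. Equation $(*)$ has a $c$-equivariant viscosity solution if and only if $(M,g)$ is of class A and $c\in\fS\cup(-\fS)$.

On a class A spacetime $\fS\subseteq(\T^*)^\circ$. For $c\in\fS$, every $c$-equivariant viscosity solution $u$ has the following properties, where
$$R_c=e^{C(1+\|c\|)}.$$
\begin{enumerate}
\item $u$ is dominated, $R_c$-Lipschitz and locally semiconcave.
\item A calibrated ray starts at every point. All calibrated rays satisfy $|\dot\gamma|\le R_c$.
\item $u$ is differentiable at $q$ if and only if exactly one calibrated ray $\gamma$ starts at $q$, and then $\dot\gamma(0)=-\nabla u(q)$. On every calibrated ray, $u$ is differentiable at $\gamma(t)$ for $t>0$.
\item For a calibrated ray $\gamma$, every limit point $k$ of $(\gamma(t)-\gamma(0))/t$ as $t\to\infty$ lies in $\T$ and satisfies $c(k)=\fl(k)=1$.
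\end{enumerate}
\end{The}

The case $c\in-\fS$ is the same statement for the opposite time orientation. The exponential order of $R_c$ is optimal in every dimension (Example \ref{sharp}).

\begin{defn}
A solution is \emph{associated to} $h\in\T\setminus\{0\}$ if it is $c$-equivariant for some $c\in\fS$ with $c(h)=\fl(h)$.
\end{defn}

\begin{The}\label{main2}
Let $(M,g)$ be of class A and $h\in\T\setminus\{0\}$. The cohomology classes of the viscosity solutions associated to $h$ form exactly the set $\partial\fl(h)$. Moreover:
\begin{enumerate}
\item If $h\in\T^\circ$, an associated solution exists.
\item In general, an associated solution exists if and only if there is $\delta>0$ with
\begin{equation}\label{crit}
\fl(h-k)\le\fl(h)-\delta\|k\|\qquad\text{whenever }k\in\T\text{ and }h-k\in\T.
\end{equation}
\item If $h$ spans an extreme ray of $\T$, an associated solution exists if and only if $\fl(h)>0$, and also if and only if a positive multiple of $h$ is the class of a closed timelike curve.
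\end{enumerate}
\end{The}

Condition \eqref{crit} involves only the smallest face of $\T$ containing $h$. On the 2-torus the two boundary rays of $\T$ are extreme, so we can decide the endpoint cases left out of \cite[Theorem 2.5]{JC}. As in that paper, $\gamma$ has \emph{asymptotic direction} $\alpha$ if the differences $\gamma(t)-\gamma(s)$, $s\le t$, stay at bounded distance from $\R_+\alpha$.

\begin{Cor}\label{torus}
Let $(\mathbb T^2,g)$ be of class A and $\alpha\in\T\setminus\{0\}$. There is a dominated equivariant viscosity solution whose calibrated rays all have asymptotic direction $\alpha$ if and only if $\alpha\in\T^\circ$ or $\R_+\alpha$ contains the class of a closed timelike curve.
\end{Cor}

\begin{Rem}
In higher dimensions one cannot prescribe a single direction for the rays. In the Lorentzian Hedlund examples \cite[Section 3]{Su2} the function $\fl$ is linear, so all $h\in\T^\circ$ have the same associated solutions. We do not claim a higher-dimensional version of the uniqueness statement \cite[Theorem 2.6]{JC}.
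\end{Rem}

As an application, we remove the hypothesis A$_1$ from the two main results of \cite{Su3} (Proposition 3.7 and Theorem 4.3 there), and answer the question recalled above.

\begin{The}\label{main3}
Let $(M,g)$ be of class A and $0<\epsilon\le1$.
\begin{enumerate}
\item Every maximal measure with rotation vector in $\T^\epsilon\setminus\{0\}$ is supported in $\{v:|v|_g\ge e^{-C/\epsilon}\}$.
\item There are ergodic maximal measures, supported in the timelike vectors, whose rotation vectors form a basis of $H_1(M,\R)$.
\item For some $K(\epsilon)$, the time separation $d$ is Lipschitz on
$$W_\epsilon=\{(x,y)\in\oM\times\oM: y-x\in\T^\epsilon,\ \|y-x\|\ge K(\epsilon)\}.$$
\end{enumerate}
\end{The}

\section{Uniform timelikeness of geodesics with bounded defect}

The following lemma says that a causal geodesic of large $g_R$-speed, even a lightlike one, is close to a timelike curve of large proper time. It needs no causality assumption.

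\begin{Lem}\label{log}
For every closed spacetime there is $\kappa>0$ with the following property. Let $\gamma:[0,1]\to\oM$ be an affinely parametrized causal geodesic and $i\in\{0,1\}$. Then there is a timelike curve $\sigma:[0,1]\to\oM$ with $d_R(\sigma(s),\gamma(s))\le1$ for all $s$ and
$$L^g(\sigma)\ge\kappa\log(1+|\dot\gamma(i)|).$$
\end{Lem}

\begin{proof}
By time reversal it suffices to treat $i=0$. Let $\varphi_\tau$ be the flow of $X$ and $g_\tau=\varphi_\tau^*g$, so that $g_\tau(X,X)=-1$. By compactness, \eqref{norms} and Taylor's formula, there is $A\ge2$ such that, for $|\tau|\le1$ and every future-directed causal $v$ with $E=-g(X,v)$,
\begin{equation}\label{taylor}
\begin{gathered}
|g(\nabla_vX,v)|\le AE^2,\qquad |g_\tau(X,v)+E|\le A|\tau|E,\\
|g_\tau(v,v)-g(v,v)-2\tau g(\nabla_vX,v)|\le A\tau^2E^2.
\end{gathered}
\end{equation}
Put $E(s)=-g(X,\dot\gamma(s))>0$. Since $\gamma$ is a geodesic, $E'=-g(\nabla_{\dot\gamma}X,\dot\gamma)$. Hence $|(1/E)'|\le A$, and
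$$E(s)\ge z(s):=\frac{E(0)}{1+AE(0)s},\qquad z'=-Az^2 .$$
Define
$$\tau(s)=-\frac{z(s)}{2AE(s)},\qquad \sigma(s)=\varphi_{\tau(s)}(\gamma(s)).$$
Then $|\tau|\le1/(2A)$, which gives the bound on $d_R(\sigma(s),\gamma(s))$. Also $(\tau E)'=z^2/2$ and $\dot\sigma=d\varphi_\tau(\dot\gamma+\tau'X)$. From \eqref{taylor} and $g(\dot\gamma,\dot\gamma)\le0$ we get
\begin{align*}
-g(\dot\sigma,\dot\sigma)&=-g_\tau(\dot\gamma,\dot\gamma)-2\tau'g_\tau(X,\dot\gamma)+(\tau')^2\\
&\ge 2\tau E'-A\tau^2E^2+2\tau'E-2A|\tau||\tau'|E+(\tau')^2\\
&\ge 2(\tau E)'-(A+A^2)(\tau E)^2\ \ge\ z^2/2 .
\end{align*}
So $\sigma$ is timelike. Since $\tau'=z^2/(2E)-\tau E'/E>-A|\tau|E$, we have
$$-g(X,\dot\sigma)=-g_\tau(X,\dot\gamma)+\tau'>E-2A|\tau|E\ge0,$$
so $\sigma$ is future-directed. Finally,
$$L^g(\sigma)\ge\frac1{\sqrt2}\int_0^1z\,ds=\frac{\log(1+AE(0))}{\sqrt2A},$$
and $AE(0)\ge|\dot\gamma(0)|$ by \eqref{norms}.
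\end{proof}

From now on $(M,g)$ is closed and vicious.

\begin{defn}
The \emph{defect} of a causal curve is $\Delta_c(\gamma)=\int_\gamma\omega_c-L^g(\gamma)$. The class $c$ is \emph{admissible} if $c([\gamma])\ge L^g(\gamma)$ for every loop $\gamma$.
\end{defn}

The defect is additive under concatenation. If $c$ is admissible, closing up a curve in $M$ by Proposition \ref{cone}(1) gives
\begin{equation}\label{lower}
\Delta_c(\gamma)\ge-C\|c\|\qquad\text{for every causal curve }\gamma.
\end{equation}

\begin{The}\label{apriori}
Let $c$ be admissible and $B\ge0$. Every affinely parametrized causal geodesic $\gamma:[0,1]\to\oM$ with $\Delta_c(\gamma)\le B$ satisfies
$$|\dot\gamma|\le R\max\{1,L^g(\gamma)\},\qquad R=e^{C(1+\|c\|+B)}.$$
In particular, if $L^g(\gamma)\ge1$ or $L^{g_R}(\gamma)>R$, then $\gamma$ is timelike, and its parametrization by proper time has $g_R$-speed at most $R$.
\end{The}

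\begin{proof}
Let $\theta=1/(2\max\{1,L^g(\gamma)\})$ and $s\in[0,1]$. Choose a subinterval of length $\theta$ with endpoint $s$. Let $\beta$ be the restriction of $\gamma$ to it, reparametrized affinely on $[0,1]$. Applying \eqref{lower} to the remaining arcs of $\gamma$ gives $\Delta_c(\beta)\le B+C\|c\|$. As $L^g(\beta)\le1$, it follows that $\int_\beta\omega_c\le1+B+C\|c\|$.

Apply Lemma \ref{log} to $\beta$ at the end corresponding to $s$. The endpoints of $\sigma$ are within distance one of those of $\beta$. Using \eqref{lower} for $\sigma$, we obtain
$$\kappa\log(1+\theta|\dot\gamma(s)|)\le L^g(\sigma)\le\int_\sigma\omega_c+C\|c\|\le1+B+C\|c\|.$$
This is the first assertion. It shows that $L^{g_R}(\gamma)>R$ forces $L^g(\gamma)>1$, and the second assertion follows.
\end{proof}

\section{Viscosity solutions and calibrated rays}

In this section $(M,g)$ is not assumed to be of class A.

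\begin{Lem}\label{ray}
Let $u$ be dominated and $c$-equivariant, not necessarily continuous. Then $c$ is admissible and the oscillation of $u-f_c$ is at most $C\|c\|$. Every calibrated causal curve $[0,\infty)\to\oM$ of infinite $g_R$-length can be reparametrized as a calibrated ray with $|\dot\gamma|\le R_c$.
\end{Lem}

\begin{proof}
Admissibility follows by lifting loops. The function $w=u-f_c$ descends to $M$. Domination along the curves of Proposition \ref{cone}(1) gives $w(q)-w(p)\ge-C\|c\|$ for all $p,q\in M$. A calibrated arc maximizes length between its endpoints, so it is a reparametrized causal geodesic. Its defect is a difference of two values of $w$. Now apply Theorem \ref{apriori}, with $B=C\|c\|$, to longer and longer initial arcs. The proper time is infinite because it is at least $L^{g_R}/R_c$.
\end{proof}

\begin{defn}
A \emph{weak KAM function} of class $c$ is a dominated $c$-equivariant function such that a calibrated ray starts at every point. Continuity is not required.
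\end{defn}

\begin{Pro}\label{regular}
A weak KAM function $u$ of class $c$ is a viscosity solution of $(*)$ and has properties (1)--(3) of Theorem \ref{main1}. If one exists, then $(M,g)$ is of class A and $c\in(\T^*)^\circ$.
\end{Pro}

\begin{proof}
Property (2) follows from Lemma \ref{ray}. For the rest we use support functions, as in \cite{Es,GH,JC}. Let $\gamma$ be a calibrated ray from $q$, and take $r,\varrho,\psi$ from Lemma \ref{support} with $R=R_c$. By domination,
\begin{equation}\label{upper}
u(x)\le u(q)+r-\psi(x)\qquad\text{for }d_R(x,q)<\varrho,
\end{equation}
with equality at $q$. The right side has gradient $-\dot\gamma(0)$ at $q$. Its second derivatives are bounded, and $\varrho$ is fixed, independently of $q$. Therefore $|u(x)-u(q)|\le R_c\,d_R(x,q)+O(d_R(x,q)^2)$ uniformly. It follows that $u$ is $R_c$-Lipschitz, and \eqref{upper} makes it locally semiconcave \cite[Proposition 10.12]{Vi}.

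If $\phi$ touches $u$ from below at $q$, then \eqref{upper} gives $\nabla\phi(q)=-\dot\gamma(0)$. So $u$ is a supersolution. If $\phi$ touches from above, domination along geodesics issuing from $q$ gives $d\phi(v)\ge1$ for all future-directed $v\in T_q\oM$ with $|v|_g=1$. By Lemma \ref{linear}, $u$ is a subsolution.

If $u$ is differentiable at $q$, then \eqref{upper} forces $\dot\gamma(0)=-\nabla u(q)$, so the ray is unique. By the speed bound, limits of calibrated rays are calibrated rays. Hence every limiting gradient at an arbitrary point $q$ has the form $-\dot\gamma(0)$ for a calibrated ray from $q$. If that ray is unique, $u$ is differentiable at $q$, since a semiconcave function with a single limiting gradient is differentiable \cite[Section 3.3]{CS}. For $t>0$, the arc $\gamma|_{[0,t]}$ followed by any calibrated ray from $\gamma(t)$ is maximizing, so it has no corner. Thus the ray from $\gamma(t)$ is unique. This proves (3).

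Let $\sigma$ be any causal curve. At a time $t$ where $\sigma$ and $u\circ\sigma$ are differentiable, \eqref{upper} at $q=\sigma(t)$ gives
$$(u\circ\sigma)'(t)=-g(\dot\gamma(0),\dot\sigma(t))\ge\delta|\dot\sigma(t)|.$$
Here $\delta>0$ is uniform, because $\dot\gamma(0)$ ranges over a compact set of timelike vectors of $TM$. Consequently $\oM$ has no closed causal curves, and the causal curves between two given points have bounded $g_R$-length. By the limit curve theorem the causal diamonds are compact, so $(M,g)$ is of class A. For loops we get $c([\sigma])\ge\delta L^{g_R}(\sigma)\ge\delta\|[\sigma]\|$. Hence $c\ge\delta\|\cdot\|$ on $\T$, and $c\in(\T^*)^\circ$.
\end{proof}

We turn to the converse. A viscosity solution can in general change its time orientation, as $|t|$ does on Minkowski space \cite{ZWC}. The next lemma will exclude this for equivariant solutions.

\begin{Lem}\label{quasi}
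Let $u$ be a viscosity subsolution, $\gamma:[a,b]\to\oM$ a smooth timelike curve with $|\dot\gamma|_g=1$, and $\chi$ a smooth function on $[a,b]$ with $|\chi'|<1$. Then $u\circ\gamma-\chi$ attains its maximum at $a$ or at $b$.
\end{Lem}

\begin{proof}
Extend $\gamma$ to a local diffeomorphism $\Phi:[a,b]\times D\to\oM$ with $\Phi(t,0)=\gamma(t)$, where $D$ is a closed disc. Take $D$ so small that $\partial_t\Phi$ is timelike and $|\partial_t\Phi|_g>|\chi'(t)|$. Suppose the lemma fails. Then for large $\Lambda$ the function $u(\Phi(t,\xi))-\chi(t)-\Lambda|\xi|^2$ has an interior maximum. Up to a constant, the function $\phi$ defined locally by $\phi\circ\Phi=\chi(t)+\Lambda|\xi|^2$ touches $u$ from above there. So $g(\nabla\phi,\nabla\phi)\le-1$. The reverse Cauchy--Schwarz inequality gives $|\chi'|=|d\phi(\partial_t\Phi)|\ge|\partial_t\Phi|_g$, a contradiction.
\end{proof}

\begin{Pro}\label{converse}
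Every $c$-equivariant viscosity solution $u$ is a weak KAM function for one of the two time orientations.
\end{Pro}

\begin{proof}
\emph{Domination.} Let $\gamma:\R\to\oM$ be a lift of a smooth timelike loop of length $T$, parametrized by proper time. Then $U=u\circ\gamma$ satisfies $U(t+T)=U(t)+sT$ for some $s\in\R$.

Suppose that a function $H$ attains its maximum over every compact interval at an endpoint, and that $H(t+T)-H(t)$ is a nonnegative constant. Then $H$ is nondecreasing, since for $t<t'$ and large $n$ we have $H(t)\le\max\{H(t'-nT),H(t')\}=H(t')$.

If $|s|<1$, Lemma \ref{quasi} lets us apply this observation to the periodic function $U(t)-st-\epsilon\sin(2\pi t/T)$. This function would then be constant for every small $\epsilon$, which is absurd. If $s\ge1$, we apply it to $U(t)-\lambda t$ with $0<\lambda<1$, and conclude that $U(t)-t$ is nondecreasing. Symmetrically, if $s\le-1$, then $U(t)+t$ is nonincreasing.

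Any two timelike geodesic segments in $M$ lie on a common smooth timelike loop: extend them slightly, join them by Proposition \ref{cone}(1), and round the corners. So the same alternative holds for all segments. After reversing the time orientation if necessary, the domination inequality holds on all timelike geodesic segments. It passes to lightlike segments by continuity. It then holds for all causal curves, since each can be replaced by a broken causal geodesic with the same endpoints that is at least as long.

\emph{Calibrated rays.} Let a smooth $\phi$ touch $u$ from below at $x$. Domination along geodesics ending at $x$ gives $d\phi(v)\ge|v|_g$ for future-directed timelike $v\in T_x\oM$. By Lemma \ref{linear} and the supersolution property, $-\nabla\phi(x)$ is a future-directed unit timelike vector. Its positive multiples $v$ satisfy
\begin{equation}\label{equal}
d\phi(v)=|v|_g .
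\end{equation}
Let $r_0$ be half the injectivity radius of $(M,g_R)$, and let $q\in\oM$. In $g_R$-normal coordinates on the closed ball of radius $r_0$ about $q$, and for $\ell\in\R$, put
\begin{gather*}
\Psi(x,\ell)=u(x)-\ell,\\
Z(x,\ell)=\{(v,m): v\in T_x\oM\text{ causal},\ g(X,v)=-1,\ 0\le m\le|v|_g\}.
\end{gather*}
Extend both to all $x$ by the nearest point projection onto the ball. The map $Z$ is bounded and has closed graph. Its values are convex because $|v|_g$ is concave on the future cone. By \eqref{equal}, Theorem \ref{viability} applies over the open ball.

We obtain a causal curve from $q$, of $g_R$-speed between $1$ and $\sqrt2$, along which the increase of $u$ up to time $r_0/2$ is at most the length. By domination this arc is calibrated, and its $g_R$-length is at least $r_0/2$. Concatenating such arcs gives a calibrated curve of infinite $g_R$-length. Lemma \ref{ray} turns it into a calibrated ray.
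\end{proof}

\section{A Lorentzian Busemann function for a cohomology class}

In this section and the next, $(M,g)$ is of class A.

\begin{Lem}\label{loops}
Every loop satisfies $L^g(\gamma)\le\fl([\gamma])$. A class $c$ is admissible if and only if $c\ge\fl$ on $\T$.
\end{Lem}

\begin{proof}
For an integral class $k\in\T^\circ$, Theorem \ref{sts} gives $d(x,x+mk)/m\to\fl(k)>0$. Let $x$ lie over the base point of $\gamma$, and choose such a $k$ with $d(x,x+k)>0$. Then $d(x,x+m(n[\gamma]+k))\ge mnL^g(\gamma)$. Letting $m\to\infty$ gives $\fl([\gamma]+k/n)\ge L^g(\gamma)$. The first assertion follows by upper semicontinuity, and it shows that $c\ge\fl$ implies admissibility.

Conversely, let $c$ be admissible. Then $c(mk)\ge d(x,x+mk)$ for integral $k\in\T^\circ$ and large $m$, so $c(k)\ge\fl(k)$. This extends to $\T^\circ$ by homogeneity and continuity. It extends to $\T$ because $\fl(h)\le\fl(h+tk)$ for $t>0$.
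\end{proof}

The formula below is the one Suhr uses for $c\in(\T^*)^\circ$ \cite[Theorem 2.12]{Su2}. The point here is that $c$ is not assumed to be interior.

\begin{Pro}\label{exist}
For every $c\in\fS$,
$$u(x)=\liminf_{y\in J^+(x),\ d_R(x,y)\to\infty}\,[f_c(y)-d(x,y)]$$
defines a weak KAM function of class $c$.
\end{Pro}

\begin{proof}
We have $c\ge\fl$, so $c$ is admissible, and $u\ge f_c-C\|c\|$ by \eqref{lower}.

We claim that there are causal curves of arbitrarily large $g_R$-length and defect at most one. Otherwise there is $T>0$ such that all causal curves of $g_R$-length at least $T$ have defect greater than one. Cutting high iterates of a loop $\gamma$ into such pieces gives $\Delta_c(\gamma)\ge L^{g_R}(\gamma)/T\ge L^g(\gamma)/T$. Then $c/(1+1/T)$ is admissible, which contradicts $\fl^*(c)=1$ by Lemma \ref{loops}.

By Proposition \ref{cone}(1), these long curves can be made to start at any given $x$ at a bounded cost in defect. Their endpoints go to infinity by Proposition \ref{cone}(3). Hence $u$ is finite. It is clearly equivariant, and it is dominated by the reverse triangle inequality.

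Fix $x$ and a sequence $y_n$ realizing the lower limit. Let $\gamma_n$ be a maximizing geodesic from $x$ to $y_n$. Then $\Delta_c(\gamma_n)\to u(x)-f_c(x)$ and $L^{g_R}(\gamma_n)\to\infty$. By Theorem \ref{apriori}, for large $n$ the $\gamma_n$ are timelike, with uniformly bounded $g_R$-speed in proper time. In particular their lengths tend to infinity. A subsequence converges locally to a unit timelike geodesic $\gamma:[0,\infty)\to\oM$.

Fix $t\ge0$. For large $n$ we have $\gamma(t)\ll\gamma_n(t+1)$, and therefore
$$d(\gamma(t),y_n)\ge d(\gamma(t),\gamma_n(t+1))+d(x,y_n)-(t+1).$$
The first term on the right has lower limit at least one. Thus $u(\gamma(t))\le u(x)+t$, and by domination $\gamma$ is a calibrated ray.
\end{proof}

\section{Faces of the stable time cone}

A \emph{face} of $\T$ is a convex subcone $F$ such that $k,k'\in\T$ and $k+k'\in F$ imply $k,k'\in F$.

\begin{defn}
A class $c$ is \emph{$F$-admissible} if $c>0$ on $F\setminus\{0\}$ and $c([\gamma])\ge L^g(\gamma)$ for every loop with $[\gamma]\in F$.
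\end{defn}

\begin{The}\label{extend}
Let $F\ne\{0\}$ be a face of $\T$. Every $F$-admissible class $c$ agrees on $F$ with an admissible class.
\end{The}

The proof is a cut-and-paste argument, of a kind common in Aubry--Mather theory. The theorem contains Suhr's result that $\fl$ vanishes on an exposed face with no nonzero integral class \cite[Section 2.2]{Su2}.

\begin{proof}
\emph{Step 1: reductions.} Suppose $F\ne\T$, and let $F'$ be a face of least dimension strictly containing $F$. By induction it suffices to find an $F'$-admissible class that agrees with $c$ on $F$. Since $F$ lies in the relative boundary of $F'$, there is a class $\nu$ that vanishes on $F$ and is nonnegative, but not identically zero, on $F'$. By minimality, $F'\cap\ker\nu=F$.

Let $V$ be the span of $F$. As $F$ is a face, $V\cap\T=F$. So the subspace $V\cap\ker c$ misses the compact base of $\T$, and some class in $(\T^*)^\circ$ vanishes on it. A positive multiple of that class equals $c$ on $V$. We may therefore assume $c\in(\T^*)^\circ$.

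By Proposition \ref{cone}(2), choose a closed form $\omega\in c$ and $\eta>0$ with $\omega(v)\ge2\eta|v|$ on future-directed causal vectors. Call $G(\gamma)=L^g(\gamma)-\int_\gamma\omega$ the \emph{gain} of $\gamma$. We shall find $\lambda>0$ such that
\begin{equation}\label{goal}
G(\gamma)\le\lambda\,(1+\nu([\gamma]))
\end{equation}
for all loops with $[\gamma]\in F'$ and $L^{g_R}(\gamma)\ge1$. Applied to iterates, this gives $G(\gamma)\le\lambda\nu([\gamma])$ for all loops with class in $F'$. Then $c+\lambda\nu$ is the required class. The constants below do not depend on $\gamma$.

\emph{Step 2: marked points.} The set $\{(x,y):d_R(x,y)\le2,\ d(x,y)\ge\eta\}$ is compact modulo deck transformations, and it is covered by the open sets $I^-(p)\times I^+(p)$. Hence there is a finite set $P\subset M$, with $N$ elements say, such that each pair in it satisfies $x\ll p\ll y$ for some $p\in\pi^{-1}(P)$. By Proposition \ref{cone}(3), timelike curves from $x$ through $p$ to $y$ have bounded $g_R$-length.

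Cut a lift of $\gamma$ into arcs of $g_R$-length between $1$ and $2$. Call an arc \emph{thick} if its Lorentzian length is at least $\eta$, and \emph{thin} otherwise. A thin arc has gain at most $-\eta$. Number the thick arcs in order, and choose a point $p_i$ as above for the endpoints of the $i$-th one.

Rerouting each thick arc through its marked point gives a loop of class $[\gamma]$ that visits the points $\pi(p_i)$ in order. Take any family of pairwise disjoint index intervals $[i,j]$ with $\pi(p_i)=\pi(p_j)$. The corresponding subloops, and the loop left after their removal, have classes in $\T$ with sum $[\gamma]\in F'$. All these classes therefore lie in $F'$. Thus
\begin{equation}\label{excise}
p_j-p_i\in F'\quad\text{for each interval},\qquad \sum\nu(p_j-p_i)\le\nu([\gamma]).
\end{equation}

\emph{Step 3: blocks.} Put $i_1=1$. Let $j_a$ be the largest index $j\ge i_a$ with $\pi(p_j)=\pi(p_{i_a})$ and $\nu(p_j-p_{i_a})=0$. Put $i_{a+1}=j_a+1$, and continue until the thick arcs are exhausted. The $a$-th \emph{block} is the part of $\gamma$ from the start of thick arc $i_a$ to the end of thick arc $j_a$. Outside the blocks there are only thin arcs.

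Every block has gain at most a constant $C_1>0$. This is clear if $i_a=j_a$. Otherwise, modify the first and last arcs of the block so that it runs from $p_{i_a}$ to $p_{j_a}$. This changes the gain by a bounded amount. The new curve projects to a loop with class in $F'\cap\ker\nu=F$, so its gain is at most zero.

\emph{Step 4: counting.} Divide the blocks into consecutive groups of $N+1$, leaving at most $N$ over. A group includes the thin arcs between its blocks. If there are $n$ such arcs, the gain of the group is at most $(N+1)C_1-n\eta$. Consider a group of positive gain, so that $n\le(N+1)C_1/\eta$.

This group contains blocks $a<b$ with $\pi(p_{i_a})=\pi(p_{i_b})$. By \eqref{excise} and the maximality of $j_a$, we have $\nu(p_{i_b}-p_{i_a})>0$. This number equals $\nu(k)$, where
$$k=(p_{i_b}-p_{i_a})-\sum_{a\le e<b}(p_{j_e}-p_{i_e})=\sum_{a\le e<b}(p_{i_{e+1}}-p_{j_e}).$$
The first expression shows that $k$ is an integral class. The second shows that $\|k\|\le C(N+n)$, which is bounded. So $k$ belongs to a fixed finite set, and $\nu(k)\ge\nu_0$ for a constant $\nu_0>0$.

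The intervals $[i_a,i_b]$ from different groups are disjoint. By \eqref{excise}, at most $\nu([\gamma])/\nu_0$ groups have positive gain. Hence
$$G(\gamma)\le NC_1+(N+1)C_1\,\nu([\gamma])/\nu_0,$$
which proves \eqref{goal}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $u$ be a weak KAM function of class $c$. By Proposition \ref{regular}, $(M,g)$ is of class A, $c\in(\T^*)^\circ$, and (1)--(3) hold. By Lemmas \ref{ray} and \ref{loops}, $c\ge\fl$.

Let $\gamma$ be a calibrated ray. Closing up $\pi\circ\gamma|_{[0,t]}$ gives a loop of class $k_t=\gamma(t)-\gamma(0)+O(1)$. We have $\fl(k_t)\ge t$ by Lemma \ref{loops}, and $c(k_t)=t+O(1)$ by Lemma \ref{ray}. The classes $k_t/t$ are bounded by (2). By upper semicontinuity, each limit point $k$ satisfies $1\le\fl(k)\le c(k)=1$. This proves (4), and it shows that $c\in\fS$.

By Proposition \ref{converse}, every equivariant viscosity solution is a weak KAM function for one of the time orientations. Reversing the orientation replaces $\fS$ by $-\fS$, and these two sets are disjoint. This proves necessity, together with (1)--(4) for all solutions with $c\in\fS$. Sufficiency and the inclusion $\fS\subseteq(\T^*)^\circ$ follow from Propositions \ref{exist} and \ref{regular}.
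\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The class of a solution associated to $h$ lies in $\partial\fl(h)$ by definition. Conversely, let $c\in\partial\fl(h)$. Then $\fl^*(c)\ge1$ and $c/\fl^*(c)\in\fS$, so $c\in(\T^*)^\circ$. Thus $\fl(h)=c(h)>0$, which gives $c\in\fS$, and Theorem \ref{main1} provides a solution.

(1) A concave function has supergradients at the interior points of its domain. By homogeneity, those of $\fl$ at $h$ are the elements of $\partial\fl(h)$.

(2) If $c\in\partial\fl(h)$, then $\fl(h-k)\le\fl(h)-c(k)$. This gives \eqref{crit}, because $c\in(\T^*)^\circ$.

Conversely, assume \eqref{crit}. Let $F$ be the face containing $h$ in its relative interior. Let $S$ be the superdifferential of $\fl|_F$ at $h$, taken in the dual of the span of $F$. It is nonempty, compact and convex, and for $k\in F$ we have \cite[Theorem 23.4]{Ro}
$$\max_{p\in S}p(k)=\lim_{t\downarrow0}\frac{\fl(h)-\fl(h-tk)}{t}\ge\delta\|k\|.$$
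Apply the minimax theorem to $S$ and a compact convex base of $F$. It yields $p\in S$ that is positive on $F\setminus\{0\}$. Since $p\ge\fl$ on $F$, any linear extension of $p$ is $F$-admissible by Lemma \ref{loops}. Theorem \ref{extend} gives an admissible $c$ with $c(h)=p(h)=\fl(h)$. So $c\in\partial\fl(h)$.

(3) Let $F=\R_+h$ be extreme. Only $k=th$ with $0\le t\le1$ occur in \eqref{crit}, which therefore says that $\fl(h)>0$. A closed timelike curve with class in $F$ gives $\fl(h)>0$ by Lemma \ref{loops}.

Suppose there is no such curve. Then all loops with class in $F$ have length zero, since $d(x,x+k)>0$ implies $x\ll x+k$. Hence every $c$ with $c(h)>0$ is $F$-admissible. Theorem \ref{extend} and Lemma \ref{loops} give $\fl(h)\le c(h)$ for all these $c$, so $\fl(h)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
For $\alpha\in\T^\circ$ this is \cite[Theorem 2.5]{JC}. Let $\alpha\in\partial\T$. A solution as in the statement is associated to $\alpha$ by Theorem \ref{main1}(4), so the closed timelike curve exists by Theorem \ref{main2}(3).

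Conversely, if the curve exists, there is $c_0\in\partial\fl(\alpha)$. Choose $\nu\in\T^*\setminus\{0\}$ with $\nu(\alpha)=0$. Then $c=c_0+\nu\in\partial\fl(\alpha)$, and we take a solution of class $c$. On the arcs of its calibrated rays, $\Delta_c$ is bounded above by Lemma \ref{ray}, and $\Delta_{c_0}$ is bounded below by \eqref{lower}. So $\nu(\gamma(t)-\gamma(s))$ is bounded above. Also $\gamma(t)-\gamma(s)$ is at bounded distance from $\T$, by Proposition \ref{cone}(1). In the plane, these two facts put it at bounded distance from $\R_+\alpha$.
\end{proof}

\begin{Exa}[The gradient estimate is sharp]\label{sharp}
On $\R^2/\Z^2$ let
$$g=-4\,dx\,(dy-f(y)\,dx),\qquad f(y)=\sin^2\pi y.$$
The field $\partial_x+2\partial_y$ is timelike with closed orbits, and we declare it future-directed. The form $dx+dy$ is positive on future-directed causal vectors. So $g$ is of class A. Equation $(*)$ reads $u_y(u_x+fu_y)=1$. For $0<a\le1$ it has the smooth solution
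$$u=ax+\int_0^yw,\qquad w=\frac{2}{a+\sqrt{a^2+4f}}.$$
Its class is $c=(a,\int_0^1w)$. Since $2\sin\pi y\ge4y$ on $[0,\frac12]$, we have $\int_0^1w\le\log(1+2/a)$. On the other hand $u_y=1/a$ at $y=0$. As $a\to0$ we have $\|c\|\to\infty$, and the Lipschitz constant is at least $e^{\delta\|c\|}$ for a fixed $\delta>0$. Products with flat Riemannian tori give the same conclusion in every dimension.

If instead $f=|\sin\pi y|^{1+\theta}$ with $0<\theta<1$, the classes remain bounded, because $w\le f^{-1/2}\in L^1$. So for $C^{1,\theta}$ metrics the gradient need not be bounded on bounded sets of classes.
\end{Exa}

\begin{Exa}[Extremality is needed in Theorem \ref{main2}(3)]
On $\R^3/\Z^3$ let
$$g=-dt^2+(dx-a(z)\,dt)^2+(dz-b(z)\,dt)^2,$$
oriented by $dt>0$. With $I=[-\frac14,\frac14]$, choose smooth periodic $a,b$ such that
$$b\ge0,\quad b(0)=0,\quad \{b\le1\}=I\cup\{\tfrac12\},\quad a|_I=0,\quad a(\tfrac12)=2.$$
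The timelike field $\partial_t+a\partial_x+(b+\frac12)\partial_z$ preserves the volume $(b+\frac12)^{-1}dt\,dx\,dz$. By Poincar\'e recurrence and the openness of the chronological relation, $g$ is vicious. Since $dt$ is positive on future-directed causal vectors, $g$ is of class A.

Let $\chi(z)\ge0$ be smooth and vanish exactly on $I$. For causal $v$ with $dt(v)=1$ we have $\chi\,dz(v)\ge0$. Equality holds only if $z\in I$, or if $z=\frac12$ and $v=(1,2,0)$. In both cases $\omega=(2dt-dx)/\sqrt3$ satisfies $\omega(v)\ge|v|_g$. By compactness, for each $\epsilon>0$ there is $\lambda$ such that $\omega+\epsilon\,dt+\lambda\chi\,dz\ge|\cdot|_g$ on all future-directed causal vectors. By Lemma \ref{loops}, $h=(5,4,0)$ therefore has $\fl(h)\le\omega(h)=2\sqrt3$.

The class $k=(1,2,0)$ contains a lightlike loop in $\{z=\frac12\}$. The class $h-k=(4,2,0)$ contains a loop of length $2\sqrt3$ in $\{z=0\}$. So \eqref{crit} fails, and no solution is associated to $h$. Yet $h$ is the class of a closed timelike curve in $\{z=0\}$.
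\end{Exa}

\section{Maximal measures and Lipschitz continuity of the time separation}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $h\in\T^\epsilon\setminus\{0\}$ and $c\in\partial\fl(h)$. The class $c$ is nonnegative on the ball of radius $\epsilon\|h\|$ about $h$, and $c(h)=\fl(h)\le C\|h\|$. Hence
\begin{equation}\label{cbound}
\|c\|\le C/\epsilon .
\end{equation}

(1) Let $u$ be a solution of class $c$, given by Theorem \ref{main2}. For a future-directed causal $v$ with $|v|=1$, let $\gamma_v$ be a lift of the geodesic tangent to $v$, parametrized by $g_R$-arc length. The function
$$D(v)=u(\gamma_v(1))-u(\gamma_v(0))-L^g(\gamma_v|_{[0,1]})$$
is continuous and nonnegative. Since $u-f_c$ descends to $M$, every invariant measure satisfies
\begin{equation}\label{integral}
\int D\,d\mu=c(\rho(\mu))-\fL(\mu).
\end{equation}
If $\mu$ is maximal with $\rho(\mu)=h$, the right side is zero. So $D$ vanishes on the invariant set $\operatorname{supp}\mu$, and $\gamma_v$ is calibrated for every $v$ in it. Lemma \ref{ray} gives $|v|_g\ge1/R_c$, and \eqref{cbound} gives the stated bound.

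(2) Almost every ergodic component $\mu'$ of such a $\mu$ is supported in $\operatorname{supp}\mu$, hence in the timelike vectors. By \eqref{integral}, $\fL(\mu')=c(\rho(\mu'))\ge\fl(\rho(\mu'))$, so $\mu'$ is maximal. The class $h$ lies in the span of the vectors $\rho(\mu')$. Letting $h$ range over $\T^\circ$, we see that these vectors span $H_1(M,\R)$.

(3) By Theorem \ref{sts}, we can choose $K(\epsilon)>0$ so that $d\ge1$ on $W_\epsilon$. Let $(x,y)\in W_\epsilon$ and $c\in\partial\fl(y-x)$. A maximizing geodesic $\gamma$ from $x$ to $y$ has
$$\Delta_c(\gamma)=\fl(y-x)-d(x,y)\le C(\epsilon).$$
By \eqref{cbound} and Theorem \ref{apriori}, its $g_R$-speed in proper time is bounded in terms of $\epsilon$ alone.

Let $(x',y')\in W_\epsilon$ and $s=d_R(x,x')+d_R(y,y')$. Apply Lemma \ref{support} at the beginning of $\gamma$, and its time reverse at the end. This gives $\varrho,\Lambda>0$, depending only on $\epsilon$, such that
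$$d(x',y')\ge d(x,y)-\Lambda s\qquad\text{if }s<\varrho.$$
By symmetry, $|d(x',y')-d(x,y)|\le\Lambda s$ in this case. If $s\ge\varrho$, note that $\fl$ is $(C/\epsilon)$-Lipschitz on $\T^\epsilon$ by \eqref{cbound}. Hence
$$|d(x',y')-d(x,y)|\le\frac{Cs}{\epsilon}+2C(\epsilon)\le\Big(\frac C\epsilon+\frac{2C(\epsilon)}{\varrho}\Big)s.$$
The two cases together prove (3).
\end{proof}

\section{Appendix}

We have used the following facts from \cite{BEE}. A causal curve that maximizes length between its endpoints is a reparametrized geodesic. Uniform limits of causal curves of bounded $g_R$-length are causal or constant. On a globally hyperbolic spacetime, $d$ is finite and continuous, and causally related points are joined by a maximizing geodesic. We also need two elementary lemmas.

\begin{Lem}\label{linear}
Suppose $g(V,v)\ge1$ for all future-directed $v\in T_q\oM$ with $|v|_g=1$. Then $-V$ is future-directed timelike and $g(V,V)\le-1$.
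\end{Lem}

\begin{proof}
The hypothesis makes $-V$ future-directed causal. If it were lightlike, the infimum of $g(V,v)$ over these $v$ would be zero. So it is timelike, and $v=-V/|V|_g$ gives $|V|_g\ge1$.
\end{proof}

\begin{Lem}\label{support}
For every $R$ there are $r\in(0,\frac12]$ and $\varrho,\Lambda>0$ with the following property. Every future-directed unit timelike geodesic $\gamma$ in $\oM$ with $|\dot\gamma(0)|\le R$ exists on $[0,r]$. On the $g_R$-ball of radius $\varrho$ about $\gamma(0)$ there is a smooth function $\psi$ such that $\psi(x)$ is the length of a timelike geodesic from $x$ to $\gamma(r)$, and
$$\psi(\gamma(0))=r,\qquad\nabla\psi(\gamma(0))=\dot\gamma(0),\qquad\|\psi\|_{C^2}\le\Lambda.$$
\end{Lem}

\begin{proof}
The initial vectors form a compact set modulo deck transformations. So for a small uniform $r$, the arc $\gamma|_{[0,r]}$ lies in a lift of one of finitely many convex normal neighborhoods, at a definite distance from its boundary. There we put $\psi(x)=|\exp_x^{-1}\gamma(r)|_g$. This expression is smooth in $(x,\gamma(r))$ as long as the vector is timelike. Compactness gives $\varrho$ and $\Lambda$, and the Gauss lemma gives the gradient.
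\end{proof}

The last tool is the weak decrease criterion for differential inclusions. We state the special case used in Proposition \ref{converse}.

\begin{The}[{\cite[Chapter 4, Theorem 6.1]{CLSW}}]\label{viability}
Let $\Omega\subseteq\R^m$ be open and $\Psi:\R^m\to\R$ continuous. Let $Z$ be a bounded set-valued map from $\R^m$ to $\R^m$ with closed graph and nonempty convex values. Suppose that $\min_{w\in Z(\xi)}d\phi_\xi(w)\le0$ whenever a smooth $\phi$ locally touches $\Psi$ from below at $\xi\in\Omega$. Then every point of $\Omega$ is the initial point of a Lipschitz solution $\xi:[0,\infty)\to\R^m$ of $\dot\xi\in Z(\xi)$ such that $\Psi(\xi(t))\le\Psi(\xi(0))$ whenever $\xi([0,t])\subseteq\Omega$.
\end{The}

\begin{thebibliography}{99}
\bibitem{BEE} J. K. Beem, P. E. Ehrlich and K. L. Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Marcel Dekker, 1996.
\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.
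\bibitem{CLSW} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern and P. R. Wolenski, \emph{Nonsmooth Analysis and Control Theory}, Graduate Texts in Mathematics 178, Springer, 1998.
\bibitem{Es} J.-H. Eschenburg, The splitting theorem for space-times with strong energy condition, \emph{J. Differential Geom.} 27 (1988), 477--491.
\bibitem{Fa} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, lecture notes.
\bibitem{GH} G. J. Galloway and A. Horta, Regularity of Lorentzian Busemann functions, \emph{Trans. Amer. Math. Soc.} 348 (1996), 2063--2084.
\bibitem{JC} L. Jin and X. Cui, Global viscosity solutions for eikonal equations on class A Lorentzian 2-tori, arXiv:1611.05996.
\bibitem{JPC} L. Jin, L. Peng and X. Cui, On class A Lorentzian 2-tori with poles II: Foliations by timelike lines, arXiv:1811.11342.
\bibitem{PJC} L. Peng, L. Jin and X. Cui, On class A Lorentzian 2-tori with poles I: Closed geodesics pass through poles, arXiv:1805.11345.
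\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{Su1} S. Suhr, Class A spacetimes, arXiv:1012.4200.
\bibitem{Su2} S. Suhr, Aubry--Mather theory for Lorentzian manifolds, arXiv:1102.1386.
\bibitem{Su3} S. Suhr, Aubry--Mather theory and Lipschitz continuity of the time separation, arXiv:1104.3849.
\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\bibitem{ZWC} S. Zhu, H. Wu and X. Cui, Global viscosity solutions to Lorentzian eikonal equation on globally hyperbolic space-times, arXiv:2309.15006.
\end{thebibliography}
\end{document}
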